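\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcounter{claim}[section]
\newenvironment{claim}%
 {\par\refstepcounter{claim}\vspace{1ex}\noindent(\arabic{claim})~\itshape}%
 {\par\vspace{1ex}}
\newenvironment{proofclaim}{\noindent\ignorespaces}%
 { This proves~(\arabic{claim}).\par\vspace{1ex}}

\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}

\title{On graphs of large girth that do not contain a subdivision of a
  given graph as an induced subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We prove that a graph of average degree $k=d-1+\eta$ (where $d\geq 3$
  and $0<\eta\leq 1$) and girth $g$ has an induced subdivision of every
  graph of maximum degree at most $d$ on at most
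  $(k-1)^{g/2}(\eta/dg)^{O(1)}$ vertices.  Up to the polynomial factor,
  this number of vertices is the Moore bound.  We also prove that for
  large $d$, minimum degree $d$ and girth~9 force an induced subdivision
  of $K_{d+1}$, and that girth~6 does not.

{\bf\noindent AMS Classification: } 05C35, 05C83
\end{abstract}

\section{Introduction}

All graphs are finite, with no loops and no parallel edges.  A graph $G$
\emph{contains} a graph $H$ if some induced subgraph of $G$ is isomorphic
to $H$.  For the weaker relation, we say that $G$ has $H$ \emph{as a
subgraph}.  A \emph{subdivision} of $H$ is obtained by replacing the edges
of $H$ with internally disjoint paths of length at least~1, and the
vertices of $H$ are its \emph{branch vertices}.  We write $|G|$ and $e(G)$
for the numbers of vertices and edges of $G$.

Trotignon and Vu\v{s}kovi\'c~\cite{TV} proved that every graph of minimum
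degree at least~3 and girth at least~5 contains a subdivision of $K_4$.
Their theorem was extended to triangle-free graphs with no $K_{3,3}$
in~\cite{CLSSTV}.  It is also the first case of a problem of
Shi (see~\cite{KO06}): do minimum degree $d$ and large girth force an
induced subdivision of $K_{d+1}$?  Gir\~ao and Hunter~\cite{GH} showed that
girth $10^8$ is enough when $d\geq 10^8$.  Kuang and Wang~\cite{KW} showed
that girth $8\cdot 10^6$ is enough for all $d\geq 3$.  They also proved
that average degree greater than $d-1+\eta$ suffices, but only when the
girth is large in terms of $d$, $\eta$ and the maximum degree.  For small
girth, Hunter, Milojevi\'c, Morawski and Sudakov~\cite{HMMS} obtain an
induced subdivision of $K_{d+1}$ from average degree $O(d\log^5 d)$ in
graphs with no cycle of length~6.

More is known when the subdivision need not be induced.  Mader proved that
large girth forces a subdivision of any given graph $H$ of maximum degree
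$d\geq 3$, first under minimum degree $d$~\cite{Mader98}, and then under
average degree $d-1+\eta$~\cite{Mader01}; see also~\cite{KOave}.  Under
minimum degree $d$, K\"uhn and Osthus~\cite{KO02} showed that girth
$166\log|H|/\log d$ is enough, and that girth~15 is enough for $K_{d+1}$
when $d$ is large.

Our first theorem gives induced subdivisions of all graphs, from the
average degree alone, and with an essentially sharp dependence on the
girth.

\begin{theorem}\label{th:main}
  There is an absolute constant $C$ with the following property.  Let
  $d,g\geq 3$ be integers, let $0<\eta\leq 1$, and let $k=d-1+\eta$.  Let
  $H$ be a graph of maximum degree at most $d$ such that
  \[
    |H|\leq (k-1)^{g/2}\Big(\frac{\eta}{dg}\Big)^{C}.
  \]
  Then every graph of average degree at least $k$ and girth at least $g$
  contains a subdivision of $H$.
\end{theorem}

The condition $\eta>0$ is needed, because there are $(d-1)$-regular graphs
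of any girth.  The bound on $|H|$ is, up to the polynomial factor, the
number of vertices that the host graph is guaranteed to have by the Moore
bound (Theorem~\ref{th:moore}).  So a larger exponent than $g/2$ would
improve the Moore bound itself by an exponential factor.  Unconditionally,
the exponent cannot be more than doubled, since there are $d$-regular
graphs of girth at least $g$ on $O((d-1)^g)$ vertices~\cite{ES}.  For
$\eta=1$, fixed $d$ and large $H$, the girth that we need is
$(2+o(1))\log|H|/\log(d-1)$.  For complete graphs, we obtain the induced
version of Mader's theorem with no assumption on the maximum degree.

\begin{corollary}\label{c:clique}
  For every $\eta>0$ there is $g$ such that for all $d\geq 3$, every graph
  of average degree at least $d-1+\eta$ and girth at least $g$ contains a
  subdivision of $K_{d+1}$.
\end{corollary}

The next two theorems say how much of the theorem of~\cite{TV} survives
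for large $d$.

\begin{theorem}\label{th:nine}
  For all large enough $d$, every graph of girth at least~9 that contains
  no subdivision of $K_{d+1}$ has a vertex of degree at most $d-1$, and is
  therefore $d$-colorable.
\end{theorem}

\begin{theorem}\label{th:six}
  The incidence graph of a projective plane of odd order $q$, which is
  $(q+1)$-regular and has girth~6, contains no subdivision of $K_{q+2}$.
\end{theorem}

So the least girth that works in Shi's problem for all large $d$ is 7, 8
or~9.  We do not know which.  Theorem~\ref{th:six} with $q=3$ also shows
that girth~5 already fails for $K_5$.

Several ideas below come from earlier work.  Treating vertices of very
large degree separately, and making short paths induced by random sampling,
goes back to K\"uhn and Osthus~\cite{KO04}, and is used
in~\cite{Dvorak,GH,HMMS,KW}.  Our expanders are a variant of those of
Koml\'os and Szemer\'edi~\cite{KS}, which are used for induced subdivisions
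in~\cite{HMMS}.  Routing by random walks and the local lemma is due to
Broder, Frieze and Upfal~\cite{BFU}.  The main difficulty here is that a
branch vertex may have no edge to spare, so we must route a path from every
one of its neighbors.

Section~\ref{sec:known} lists the results that we use, and proves
Corollary~\ref{c:clique} and Theorem~\ref{th:six}.
Section~\ref{sec:short} is about short paths between vertices of large
degree, and Section~\ref{sec:exp} is about expanders.
Theorem~\ref{th:main} is proved in Section~\ref{sec:ave}, and
Theorem~\ref{th:nine} in Section~\ref{sec:nine}.

\section{Subdivision theorems}
\label{sec:known}

Logarithms are to base~2, except for $\ln$.  For a set $S$ of vertices,
$N(S)$ is the set of vertices outside $S$ with a neighbor in $S$, and
$N[S]=S\cup N(S)$.  Two sets of vertices \emph{touch} if they intersect or
if some edge joins them.  A graph is \emph{$d$-degenerate} if each of its
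non-empty subgraphs has a vertex of degree at most~$d$.  Such a graph $G$
has an orientation with all out-degrees at most $d$, so $e(G)\leq d|G|$.
We often use the fact that in a graph of girth greater than $2\ell$, two
vertices are joined by at most one path of length at most~$\ell$.

\begin{theorem}[see \cite{BT,KS}]\label{th:BT}
  Every graph of average degree at least $10^4h^2$ has a subdivision of
  $K_h$ as a subgraph.
\end{theorem}

\begin{theorem}[Liu and Montgomery \cite{LM}]\label{th:LM}
  There is a constant $c$ such that every graph of average degree at least
  $ch$ with no cycle of length~4 has a subdivision of $K_h$ as a subgraph.
\end{theorem}

\begin{theorem}[K\"uhn and Osthus \cite{KO02}]\label{th:KO}
  If $H$ has maximum degree $D\geq 3$, then every graph of minimum degree
  at least $D$ and girth at least $166\log|H|/\log D$ has a subdivision of
  $H$ as a subgraph.
\end{theorem}

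\begin{theorem}[Alon, Hoory and Linial \cite{AHL}]\label{th:moore}
  Every graph of average degree $k\geq 2$ and girth at least $g$ has at
  least $(k-1)^{\lfloor (g-1)/2\rfloor}$ vertices.
\end{theorem}

We also need two standard facts from probability (see~\cite{AS}).  The
first is the local lemma: if, in a finite family of events with a
dependency graph, each event and its neighbors have total probability at
most $1/4$, then with positive probability no event occurs.  The second is
Chernoff's bound: if $Z$ is a sum of independent variables with values in
$[0,\beta]$ and $R\geq 6\,\mathbb{E}Z$, then
$\Pr(Z\geq R)\leq 2^{-R/\beta}$.

\begin{proof}[Proof of Corollary~\ref{c:clique}]
  We may assume that $\eta\leq 1$.  Then $d-2+\eta\geq d^{\eta/2}$ for all
  $d\geq 3$.  So Theorem~\ref{th:main} applies to $K_{d+1}$ as soon as
  $\eta g/4\geq C+2+C\log(g/\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:six}]
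  Suppose that $K$ is an induced subdivision of $K_{q+2}$.  All neighbors
  of a branch vertex are in $K$, and a vertex of $K$ with three neighbors
  in $K$ is a branch vertex.  Since $q\geq 3$, we may assume by duality
  that at least three branch vertices are points.

  Suppose that no branch vertex is a line.  Then no line has three of the
  $q+2$ branch points.  A branch point is on $q+1$ lines, so each of them
  has exactly one other branch point.  Hence the lines through a
  non-branch point split the branch points into pairs.  This is impossible
  because $q$ is odd.

  So let $\ell$ be a branch line.  If two branch points $a,a'$ are off
  $\ell$, then each of the $q$ points of $\ell$ that are off the line $aa'$
  has three neighbors in $K$.  This gives $q+3$ branch vertices.  So at
  most one branch point is off $\ell$.  If three branch points are on
  $\ell$, then every point of $K$ off $\ell$ is a branch point, so there is
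  at most one.  But each of the $q$ other lines through a branch point of
  $\ell$ needs such a point as a neighbor, a contradiction.

  Hence every branch line has exactly two branch points, and exactly one
  branch point $c$ is off $\ell$.  For each of the $q-1\geq 2$ non-branch
  points $p$ of $\ell$, the line $pc$ has only one branch point, so it is
  not a branch line.  The paths $\ell,p,pc,c$ then all represent the same
  edge of $K_{q+2}$, a contradiction.
\end{proof}

\section{Short paths}
\label{sec:short}

For a set $X$ of vertices, an \emph{$X$-path} is a path of length at
least~2 with both ends in $X$ and no interior vertex in $X$.

\begin{lemma}\label{l:sample}
  Let $d\geq 3$ and $\ell\geq 2$, and let $G$ be a $d$-degenerate graph of
  girth greater than $2\ell$.  Let $\PP$ be a non-empty set of $X$-paths
  of length at most $\ell$.  Suppose that each vertex outside $X$ is in at
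  most $M$ of them, and that each edge with an end in $X$ is in at most
  $M'$ of them.  Let $0<p,q\leq 1$ satisfy
  \[
    \max\{dp,\ dMp^2q,\ M'pq\}\leq \frac{1}{16\ell}.
  \]
  Then there is a graph $J$ of average degree at least $|\PP|pq/|X|$ such
  that $G$ contains a subdivision of $J$ in which every edge is replaced
  by a path of $\PP$.
\end{lemma}

\begin{proof}
  Orient $G$ with out-degrees at most $d$.  Independently, mark each vertex
  of $X$ with probability $p$ and each path of $\PP$ with probability $q$.
  A path is \emph{alive} if it is marked and so are both its ends.  An
  alive path $P$ is \emph{spoiled} if one of the following holds:
  \begin{itemize}
  \item[(i)] a vertex of $P$ has a marked out-neighbor in $X\sm V(P)$;
  \item[(ii)] a vertex of $P$, or one of its out-neighbors, is interior to
    an alive path that has no common end with $P$;
  \item[(iii)] another alive path uses the first or the last edge of $P$.
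  \end{itemize}
  No two paths of $\PP$ have the same pair of ends.  So, given that $P$ is
  alive, it is spoiled with probability at most
  \[
    (\ell+1)dp+(\ell+1)(d+1)Mp^2q+2M'pq<1/2 .
  \]

  Let $K$ be the union of the alive paths that are not spoiled.  Each of
  them is chordless.  Two of them with no common end do not touch, by (i)
  and (ii).  Two of them with a common end $x$ leave $x$ by different
  edges, by (iii).  By the girth, they have no other common vertex, and
  the only possible extra edge between them joins their other ends, which
  (i) excludes.  So $K$ is an induced subgraph of $G$, and it is a
  subdivision of a graph $J$ whose vertices are marked.

  We expect at least $|\PP|p^2q/2$ paths in $K$ and exactly $p|X|$ marked
  vertices.  In some outcome with a marked vertex, the ratio of these two
  numbers is at least $|\PP|pq/(2|X|)$.
\end{proof}

Note that every edge of $J$ is subdivided.  Hence, if $J$ has a subdivision
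of $H$ as a subgraph, then $G$ contains a subdivision of $H$.

\section{Expanders}
\label{sec:exp}

\subsection*{Finding an expander}

Let $0<\eps\leq 1$, and set $\rho(x)=\eps/(10\log^2(3x))$ for $x\geq 1$.
A graph $F$ is an \emph{$\eps$-expander} if $|N(S)|\geq\rho(|S|)|S|$ for
every non-empty $S\subseteq V(F)$ with $|S|\leq 3|F|/4$.

A \emph{defect} is a real function $b$ on non-empty graphs such that
\[
  b(F[N[S]])+b(F\sm S)\leq b(F)+2|N(S)|
\]
for every graph $F$ and every non-empty proper subset $S$ of $V(F)$.  We
use two defects.  One is $|F|-2e(F)/k$, for a fixed $k>0$.  It is a defect
because every edge of $F$ is in $F[N[S]]$ or in $F\sm S$.  The other is the
number of vertices of degree less than a fixed $d$.  It is a defect because
a vertex outside $N(S)$ lies in just one of these two graphs, and keeps its
degree there.

\begin{lemma}\label{l:exp}
  Let $b$ be a defect.  If $b(G)\leq\eps|G|$, then $G$ contains an
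  $\eps$-expander $F$ such that $b(F)\leq 2\eps|F|$, and such that
  $b(F')/|F'|>b(F)/|F|$ for every non-empty proper induced subgraph $F'$
  of $F$.
\end{lemma}

\begin{proof}
  Set $\theta(m)=\eps(1+1/\log(2m))$.  This function is decreasing, and
  $\eps<\theta(m)\leq 2\eps$.  Let $F$ be a minimal non-empty induced
  subgraph with $b(F)\leq\theta(|F|)|F|$, and set $n=|F|$.  Only the
  expansion needs a proof.

  Let $S$ be non-empty with $|S|\leq 3n/4$.  We may assume that
  $|N(S)|<|S|/10$.  Then $m=|N[S]|$ satisfies $m\leq 1.1|S|$ and
  $1.2m\leq n$.  By minimality,
  \[
    \theta(m)m+\theta(n)(n-|S|)<b(F[N[S]])+b(F\sm S)
    \leq\theta(n)n+2|N(S)|.
  \]
  Hence
  \[
    2|N(S)|>\big(\theta(m)-\theta(1.2m)\big)|S|
    \geq\frac{\eps|S|\log 1.2}{\log^2(3|S|)}\geq 2\rho(|S|)|S|.
    \qedhere
  \]
\end{proof}

\subsection*{Random walks}

A \emph{walk} is a sequence of vertices in which consecutive terms are
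equal or adjacent.  A random vertex is \emph{$s$-spread} if it takes each
value with probability at most $1/s$.  We use two kinds of random walks.
The first one is insensitive to the maximum degree.

\begin{lemma}\label{l:hall}
  Let $F$ be an $\eps$-expander on $n$ vertices, and let $z_0$ be an
  $s$-spread random vertex, where $s\geq 1$.  There are numbers
  $s=s_0\leq\dots\leq s_{t^*}$ and a random walk $z_0,\dots,z_{t^*}$ such
  that each $z_t$ is $s_t$-spread, $s_{t^*}\geq 2n/3$, and
  \[
    \sum_t s_t^{-1/2}=O(\lambda s^{-1/2}),\qquad
    \sum_t s_t^{-1}=O(\lambda s^{-1}),\qquad
    \text{where }\lambda=\frac{\log^2(2s)}{\eps}.
  \]
\end{lemma}

\begin{proof}
  While $s_t<2n/3$, set $s_{t+1}=(1+\rho(2s_t))s_t$.  Suppose that $z_t$ is
  $s_t$-spread.  By the max-flow min-cut theorem, it can be moved to an
  $s_{t+1}$-spread vertex $z_{t+1}\in N[z_t]$ provided that
  $|N[S]|\geq s_{t+1}\Pr(z_t\in S)$ for every non-empty set $S$.  If
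  $|S|\leq\min\{2s_t,3n/4\}$, this holds because
  $|N[S]|\geq(1+\rho(2s_t))|S|=s_{t+1}|S|/s_t$.  Otherwise it holds because
  $|S|\geq s_{t+1}$, as $\rho\leq 1/8$.

  The number of $t$ with $2^js\leq s_t<2^{j+1}s$ is at most
  $1+1/\rho(2^{j+2}s)=O((j+1)^2\lambda)$.  Summing over $j\geq 0$ gives
  both bounds.
\end{proof}

The second one preserves the uniform distribution.  If $F$ has maximum
degree at most $\Delta$, the \emph{lazy walk} moves to each neighbor with
probability $1/(2\Delta)$, and otherwise stays where it is.

\begin{lemma}\label{l:lazy}
  Let $F$ be an $\eps$-expander on $n\geq 2$ vertices, of maximum degree
  at most $\Delta$.  There is $\Lambda=O(\Delta^2/\eps^2)$ such that for
  all $1\leq m\leq n$, the lazy walk from any vertex is $(2m/3)$-spread at
  all times $t\geq\Lambda\log^5(2m)$.
\end{lemma}

\begin{proof}
  Let $P$ be the transition matrix.  It is symmetric, and its diagonal
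  entries are at least $1/2$.  Let $\Phi(u)$ be the minimum of
  $|S|^{-1}\sum_{x\in S,\,y\notin S}P(x,y)$ over the non-empty sets $S$
  with $|S|\leq n\min\{u,1/2\}$.  A theorem of Morris and
  Peres~\cite[Theorem~1]{MP} says that $P^t(x,y)\leq(1+\theta)/n$ for all
  $x,y$ whenever
  \[
    t\geq 1+\int_{4/n}^{4/\theta}\frac{4\,du}{u\,\Phi(u)^2}.
  \]
  Take $\theta=n/(2m)$, and use $\Phi(u)\geq\rho(8m)/(2\Delta)$ for
  $u\leq 8m/n$.
\end{proof}

\subsection*{Linking}

Let $W$ be a set of vertices.  For a walk $Q$ that starts at $x\in W$, let
$Q^*$ be the set of its terms after the first one.  We say that $Q$ is
\emph{clean} if $Q^*$ is disjoint from $W$ and has no neighbor in
$W\sm\{x\}$.

\begin{lemma}\label{l:link}
  Let $F$ be a graph on $n$ vertices, let $W\subseteq V(F)$, and let
  $T\subseteq W$ be a stable set that is partitioned into pairs.  Let
  $Q_x$, for $x\in T$, be independent random walks with at least one step,
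  where $Q_x$ starts at $x$.  Suppose that for every $x\in T$:
  \begin{itemize}
  \item[(a)] the last vertex of $Q_x$ is $(2n/3)$-spread;
  \item[(b)] $Q_x$ is clean with probability at least $7/8$;
  \item[(c)] $\sum_{x'\neq x}\Pr(Q_x,Q_{x'}\text{ are clean and }
    Q_x^*\text{ touches }Q_{x'}^*)\leq 2^{-8}$.
  \end{itemize}
  Then the two vertices of each pair can be joined by a chordless path, so
  that the interior of each path is disjoint from $W$ and has no neighbor
  in $W$ other than its two ends, and no two interiors touch.
\end{lemma}

\begin{proof}
  Let $e=\{x,x'\}$ be a pair, and let $\mu,\mu'$ be the distributions of
  the last vertices of $Q_x,Q_{x'}$.  By (a),
  \[
    \sum_v\min\{\mu(v),\mu'(v)\}=2-\sum_v\max\{\mu(v),\mu'(v)\}\geq 1/2 .
  \]
  So the two walks can be coupled to end at the same vertex with
  probability at least $1/2$.  By (b), with probability at least $1/4$ they
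  do so and are both clean.  Let $S_e$ be $Q_x^*\cup Q_{x'}^*$ conditioned
  on this event.  Choose the sets $S_e$ independently.

  Conditioning multiplies the probability of an event about two pairs by
  at most~16.  So by (c),
  $\sum_{f\neq e}\Pr(S_e\text{ touches }S_f)\leq 16\cdot 2\cdot 2^{-8}=1/8$
  for every $e$.  The event that $S_e$ touches $S_f$ is independent of the
  family of events that involve neither $e$ nor $f$.  By the local lemma,
  we can choose the sets so that no two touch.  For each pair $e$, take a
  shortest path between its vertices in the connected graph
  $F[e\cup S_e]$.
\end{proof}

\section{Average degree}
\label{sec:ave}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Set $\Gamma=dg/\eta$ and $\eps=1/(8\Gamma)$.  We call a quantity
  \emph{polynomial} if it is at most $\Gamma^c$, where $c$ is an absolute
  constant that does not depend on $C$.  We take $C$ larger than all such
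  constants by a large factor.  Set $h=|H|\geq 1$, so that
  $(k-1)^{g/2}\geq\Gamma^C$.  Set $\alpha=k/2$, and note that
  $1+\eta/2\leq\alpha\leq k-1\leq\alpha^2$.

  Let $G$ be a counterexample with the fewest vertices.  Every non-empty
  proper induced subgraph of $G$ has average degree less than $k$.  Hence
  $G$ is $d$-degenerate, and every set $S$ of vertices is incident with at
  least $\alpha|S|$ edges.

  Let $\ell$ be the least integer with $\alpha^\ell\geq 8/\eps$, and set
  $L=2\ell+2$.  Then $\alpha^\ell$ is polynomial and
  $\log\alpha\geq\eta/2$.  So $L$ and $(k-1)^L\leq\alpha^{2L}$ are
  polynomial.  In particular, $g>2L$.

  \begin{claim}\label{a:tau}
    There is a polynomial $\tau\geq 1$ such that for every
    $X\subseteq V(G)$, every set of internally disjoint $X$-paths of length
    at most $L$ has at most $\tau|X|$ members.
  \end{claim}

  \begin{proofclaim}
    Set $D=\lceil(k-1)^{1000L}\rceil$ and $\tau=32LdD$, and suppose that
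    there are more paths.  Apply Lemma~\ref{l:sample} with $M=M'=q=1$ and
    $p=1/(16Ld)$.  The graph $J$ has average degree at least $2D$ and girth
    at least $g/L$, so it has a subgraph of minimum degree at least $D$.
    It is enough to find a subdivision of $H$ as a subgraph of $J$.  Note
    that $(k-1)^L\geq 8/\eps>d$.

    If $g/L\leq 700$, then $h\leq(k-1)^{350L}$, so $D\geq 10^4h^2$ and
    Theorem~\ref{th:BT} applies.  Otherwise, let $H'$ be the disjoint union
    of $H$ and $K_{1,D}$.  It has maximum degree $D$ and at most $D^2h$
    vertices, so
    \[
      \frac{166\log|H'|}{\log D}\leq 332+\frac{166g}{2000L}\leq\frac gL ,
    \]
    and Theorem~\ref{th:KO} applies to $H'$.
  \end{proofclaim}

  Set $\Delta=\lceil 64L\tau^2d/\eps\rceil$, which is polynomial.  Let $X$
  be the set of vertices of degree greater than $\Delta$, so that
  $|X|\leq 2d|G|/\Delta$.

  \begin{claim}\label{a:hub}
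    $|N[X]|\leq\eps|G|/4$.
  \end{claim}

  \begin{proofclaim}
    Take a maximal set of internally disjoint $X$-paths of length at most
    $L$, and let $Y$ be the union of their interiors.  By~(\ref{a:tau}),
    $|Y|\leq L\tau|X|$.  For each $a\in N(X)\sm Y$, choose a neighbor
    $x_a\in X$, and let $S_i(a)$ be the ball of radius $i$ around $a$ in
    $G\sm(X\cup Y)$.  The balls $S_\ell(a)$ induce trees.  They are
    pairwise disjoint: if $S_\ell(a)$ met $S_\ell(a')$, we could add an
    $X$-path from $x_a$ to $x_{a'}$ (these two vertices would be distinct
    because $g>L$).

    If some edge other than $ax_a$ joins $S_\ell(a)$ to $X\cup Y$, then
    there is an $(X\cup Y)$-path of length at most $L$ with interior in
    $S_\ell(a)$.  By~(\ref{a:tau}), this happens for at most
    $\tau(|X|+|Y|)$ vertices $a$.  For any other $a$ and any $i<\ell$, the
    edges incident with $S_i(a)$ are $ax_a$ and the edges of the tree on
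    $S_{i+1}(a)$.  So $|S_{i+1}(a)|\geq\alpha|S_i(a)|$, and
    $|S_\ell(a)|\geq 8/\eps$.  There are at most $\eps|G|/8$ such vertices
    $a$.  Altogether,
    \[
      |N[X]|\leq|X|+|Y|+\tau(|X|+|Y|)+\frac{\eps|G|}{8}
      \leq 4L\tau^2|X|+\frac{\eps|G|}{8}\leq\frac{\eps|G|}{4}.
    \]
  \end{proofclaim}

  We use the defect $b(F)=|F|-2e(F)/k$.  Deleting $X$ removes at most
  $d|N[X]|$ edges, and $d/k\leq 3/2$.  So
  $b(G\sm X)\leq 3|N[X]|\leq\eps|G\sm X|$.  Let $F$ be the $\eps$-expander
  given by Lemma~\ref{l:exp} in $G\sm X$.  It has maximum degree at most
  $\Delta$.  Set $n=|F|$, and let $k'$ be the average degree of $F$.  Then
  $k'\geq k(1-2\eps)\geq k-\eta/(4g)$.  By Theorem~\ref{th:moore},
  \[
    n\geq n_0:=\tfrac12(k-1)^{g/2-1}.
  \]
  Every non-empty proper induced subgraph of $F$ has average degree less
  than $k'$.  So every $S\subseteq V(F)$ is incident with at least
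  \[
    \frac{k'}{2}|S|\geq\Big(1+\frac{k-2}{4}\Big)|S|
    \eqno(*)
  \]
  edges of $F$.  In particular, $F$ has minimum degree at least~2.  From
  now on we work in $F$.

  Set $r=\lfloor g/2\rfloor-2$, $t(m)=\lceil\Lambda\log^5(2m)\rceil$ and
  $t^*=t(n)$, where $\Lambda$ comes from Lemma~\ref{l:lazy}.  For each
  ordered pair $(a,x)$ of adjacent vertices, we define a random walk
  \[
    Q(a,x)=(u_0,u_1,\dots,u_r,z_1,\dots,z_{t^*}).
  \]
  We set $u_{-1}=a$ and $u_0=x$, and we choose $u_{i+1}$ uniformly from
  $N(u_i)\sm\{u_{i-1}\}$.  Then $z_1,\dots,z_{t^*}$ are the steps of the
  lazy walk from $u_r$.  The walks for different pairs are independent.
  Set $s=\frac12(k-1)^{r/18}$.  Note that $s\geq\Gamma^{C/18-1}$ and
  $\log(2s)\leq\Gamma$.

  \begin{claim}\label{a:spread}
    The vertex $u_r$ is $s$-spread.
  \end{claim}

  \begin{proofclaim}
    By the girth, $u_r$ determines the path $u_0\dots u_r$, whose
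    probability is $\prod_{i<r}(\deg u_i-1)^{-1}$.  If $k\geq 10$, then
    $(*)$ gives $\deg u_i-1\geq(k-2)/4\geq(k-1)^{1/18}$ for all $i$.
    Suppose that $k<10$.  A path on $j$ vertices, all of degree~2, is
    incident with at most $j+1$ edges, so $j\leq 4/(k-2)$ by $(*)$.  Set
    $j_0=\lfloor 4/(k-2)\rfloor+1\leq 12/(k-2)$.  Among any $j_0$
    consecutive vertices $u_i$, one has degree at least~3.  So the
    probability is at most $2\cdot 2^{-r(k-2)/12}$, which is at most $1/s$
    because $k-2\geq\ln(k-1)$.
  \end{proofclaim}

  \begin{claim}\label{a:same}
    Let $T_a$ be a set of at most $d$ neighbors of a vertex $a$, and let
    $x\in T_a$.  Consider the event that $Q(a,x)$ is not clean with respect
    to $\{a\}\cup T_a$, and the events that $Q(a,x)^*$ touches $Q(a,x')^*$,
    for $x'\in T_a\sm\{x\}$.  Their probabilities add up to at most
    $2^{-9}$.
  \end{claim}

  \begin{proofclaim}
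    The ball of radius $r+1$ around $a$ induces a tree.  So in each of
    these events, a term $z_t$ of one walk is equal or adjacent to a vertex
    of $\{a\}\cup T_a$, or to a term of the other walk in no later
    position.  Let $\pi_t$ be the largest probability of a value of $z_t$,
    over all the walks.  The sum is then at most
    \[
      2d(\Delta+1)\sum_{t=1}^{t^*}(d+1+r+t)\pi_t .
    \]
    The lazy walk is symmetric, so $\pi_t\leq 1/s$ by~(\ref{a:spread}).  By
    Lemma~\ref{l:lazy}, $\pi_t\leq 3/(2^{j+1}s)$ when $t\geq t(2^js)$ and
    $2^js\leq n$.  Hence
    \[
      \sum_{t=1}^{t^*}t\pi_t\leq\frac{t(s)^2}{s}
      +\sum_{j\geq 0}\frac{3\,t(2^{j+1}s)^2}{2^{j+1}s}
      =O\Big(\frac{t(s)^2}{s}\Big).
    \]
    So the sum is a polynomial quantity divided by $s$, and this is at most
    $2^{-9}$ when $C$ is large.
  \end{proofclaim}

  Let $A$ be the set of vertices of degree at least $d$.  Since
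  $k'\geq d-1+\eta/2$, we have $|A|\geq\eta n/(2\Delta)$.  For each $a\in A$,
  fix a set $N_a$ of $d$ neighbors.  Let $R(a,x)$ be the set that consists
  of $a$ and all terms of $Q(a,x)$.  For distinct $a,a'\in A$, set
  \[
    c(a,a')=\sum_{x\in N_a}\ \sum_{x'\in N_{a'}}
    \Pr\big(R(a,x)\text{ touches }R(a',x')\big).
  \]

  \begin{claim}\label{a:diff}
    There is a set $B$ of $h$ vertices of $A$ such that
    $\sum_{a'\in B\sm\{a\}}c(a,a')\leq 2^{-9}$ for all $a\in B$.
  \end{claim}

  \begin{proofclaim}
    The non-backtracking steps preserve the uniform distribution on ordered
    pairs of adjacent vertices.  So for every vertex $v$ and every
    $-1\leq i\leq r$, the sum of $\Pr(u_i=v)$ over all starting pairs is
    $\deg v\leq\Delta$.  The lazy walk is symmetric, so the bound $\Delta$
    also holds for the sum of $\Pr(z_t=v)$.  Therefore, for every $a\in A$,
    \[
      \sum_{a'\neq a}c(a,a')\leq\Pi:=d\,(r+2+t^*)^2(\Delta+1)\Delta .
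    \]
    The function $\log^{10}(2x)/x$ is decreasing for $x\geq n_0$, because
    $n_0$ is large.  Also $\log(2n_0)\leq\Gamma$ and
    $h/n_0\leq 2d\,\Gamma^{-C}$.  So
    \[
      \frac{4h\Pi}{|A|}\leq\Gamma^{O(1)}\,\frac{h\log^{10}(2n)}{n}
      \leq\Gamma^{O(1)-C}\leq 2^{-9}.
    \]
    In particular $|A|\geq 2h$.  In a random set of $2h$ vertices of $A$,
    the sum of $c(a,a')$ over ordered pairs has expectation at most
    $4h^2\Pi/|A|$.  Take a set where the sum is at most this value.  At
    least $h$ of its vertices $a$ contribute at most $4h\Pi/|A|$ each.
  \end{proofclaim}

  Identify $B$ with $V(H)$.  For each $a\in B$, let $T_a\subseteq N_a$ have
  one vertex for each edge of $H$ at $a$.  Let $T$ be the union of the sets
  $T_a$, paired according to the edges of $H$, and set $W=B\cup T$.  Since
  $c(a,a')<1$ for distinct $a,a'\in B$, no two of the stars $\{a\}\cup T_a$
  touch.  For $x\in T_a$, set $Q_x=Q(a,x)$.  Condition (a) of
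  Lemma~\ref{l:link} holds by Lemma~\ref{l:lazy}.  Conditions (b) and (c)
  hold by~(\ref{a:same}) and~(\ref{a:diff}).  Together with $W$, the paths
  given by Lemma~\ref{l:link} induce a subdivision of $H$, a contradiction.
\end{proof}

\section{Girth 9}
\label{sec:nine}

When the girth is 9, two vertices are joined by at most one path of length
at most~4, and we can no longer afford to lose arbitrary powers of $d$.  We
also cannot choose the branch vertices independently, because two random
vertices may be at distance~3 with probability about $1/d$.  We take them
all at distance~2 from a common vertex instead.

\begin{proof}[Proof of Theorem~\ref{th:nine}]
  Asymptotic notation refers to $d\to\infty$.  Suppose that some graph $G$
  has girth at least~9 and minimum degree at least $d$, and contains no
  subdivision of $K_{d+1}$.  Choose $G$ with the fewest vertices.  Then $G$
  is $d$-degenerate.  Set $\eps=d^{-0.01}$ and $\Delta=d^{2.1}$.

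  \begin{claim}\label{n:two}
    Let $X\subseteq V(G)$ and $2\leq r\leq d$.  The number of vertices
    outside $X$ with at least $r$ neighbors in $X$ is
    $O\big(d|X|(d/r^2+\sqrt d/r)\big)$.
  \end{claim}

  \begin{proofclaim}
    Let $Y_r$ be the set of these vertices.  For each of them, choose $r$
    neighbors in $X$, and take the $\binom r2$ paths of length~2 that it
    forms with them.  Apply Lemma~\ref{l:sample} with $\ell=2$, $M=r^2$,
    $M'=r$, $q=1$ and $p=1/(32(d+r\sqrt d))$.  The graph $J$ has no cycle of
    length~4, because $G$ has no cycle of length~8.  By
    Theorem~\ref{th:LM}, $|Y_r|\binom r2p/|X|=O(d)$.
  \end{proofclaim}

  In an induced subgraph $F$ of $G$, call a vertex \emph{big} if its degree
  in $F$ is greater than $d^{1.9}$.  Call it \emph{ordinary} if it is not
  big and has fewer than $d^{0.8}$ big neighbors.  There are at most
  $2d^{-0.9}|F|$ big vertices.  So by~(\ref{n:two}), all but
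  $O(d^{-0.2}|F|)$ vertices of $F$ are ordinary.

  Let $X$ now be the set of vertices of $G$ of degree greater than $\Delta$.

  \begin{claim}\label{n:few}
    $|X|\leq 2|G|/\Delta$.
  \end{claim}

  \begin{proofclaim}
    For $r\geq 1$, let $Y_r$ be the set of vertices outside $X$ with at
    least $r$ neighbors in $X$.  Then
    $\Delta|X|\leq 2d|X|+\sum_{r\geq 1}|Y_r|$.  We have $|Y_1|\leq|G|$, and
    $\sum_{r=2}^d|Y_r|=O(d^2|X|)$ by~(\ref{n:two}).  At most
    $d(|X|+|Y_{d+1}|)$ edges join $X$ to $Y_{d+1}$, so
    $\sum_{r>d}|Y_r|\leq d|X|$.  Hence $\Delta|X|\leq|G|+O(d^2|X|)$.
  \end{proofclaim}

  \begin{claim}\label{n:hub}
    At most $\eps|G|/4$ ordinary vertices of $G$ have a neighbor in $X$.
  \end{claim}

  \begin{proofclaim}
    Suppose not.  Let each such vertex $a$ choose a neighbor $x_a\in X$, and
    \emph{pick} $\lceil d/2\rceil$ neighbors that are not big.  There are at
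    least $\eps d|G|/8$ picks.  The vertices that are picked fewer than
    $\eps d/16$ times account for at most half of this number, and no vertex
    is picked more than $d^{1.9}$ times.  So there is $\kappa\geq\eps d/16$
    such that the set $Y$ of vertices picked at least $\kappa$ and fewer
    than $2\kappa$ times accounts for $\Omega(\eps d|G|/\log d)$ picks.

    Let $\PP$ consist of the paths $x_aaya'x_{a'}$, where $y\in Y$ and
    $a\neq a'$ both pick $y$.  They are $X$-paths, since $x_a\neq x_{a'}$ by
    the girth, and $|\PP|=\Omega(\eps d\kappa|G|/\log d)$.  We apply
    Lemma~\ref{l:sample} with
    \[
      \ell=4,\quad M=2\kappa^2+2d\kappa\leq\frac{34\kappa^2}{\eps},\quad
      M'=2d\kappa,\quad p=\frac{\eps}{2^{10}\kappa},\quad q=\frac1d .
    \]
    By~(\ref{n:few}), the graph $J$ has average degree
    $\Omega(\eps^2\Delta/\log d)=\Omega(d^{2.08}/\log d)$.  By
    Theorem~\ref{th:BT}, $G$ contains a subdivision of $K_{d+1}$, a
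    contradiction.
  \end{proofclaim}

  By~(\ref{n:hub}), at most $\eps|G\sm X|$ vertices of $G\sm X$ have degree
  less than $d$ in $G\sm X$.  So by Lemma~\ref{l:exp}, $G\sm X$ contains an
  $\eps$-expander $F$ on $n$ vertices, of which at most $2\eps n$ have degree
  less than $d$.  The maximum degree of $F$ is at most $\Delta$.  From now
  on we work in $F$, and the words big and ordinary refer to $F$.

  Set $\delta=\lceil d/4\rceil$.  Delete the big vertices, and then
  repeatedly delete a vertex with at most $\delta$ remaining neighbors.  Let
  $U$ be the set that is left, and let $k_x$ be the number of neighbors in
  $U$ of a vertex $x$.  A vertex $a\in U$ is \emph{good} if it is ordinary,
  has degree at least $d$, and satisfies
  $\sum_{x\in N(a)\sm U}1/k_x\leq\sqrt\eps$.

  \begin{claim}\label{n:good}
    All but $o(n)$ vertices are good.
  \end{claim}

  \begin{proofclaim}
    Let $Z$ be the set of deleted vertices that are not big.  The order of
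    deletion shows that $e(F[Z])\leq\delta|Z|$.  An ordinary vertex of $Z$
    of degree at least $d$ has at least $d-d^{0.8}-\delta\geq 2\delta$
    neighbors in $Z$ that were deleted before it.  So
    $2\delta(|Z|-O(\eps n))\leq\delta|Z|$, and $n-|U|=O(\eps n)$.  Finally,
    $\sum_{a\in U}\sum_{x\in N(a)\sm U}1/k_x\leq n-|U|$.  So only
    $O(\sqrt\eps\,n)$ vertices of $U$ violate the last condition.
  \end{proofclaim}

  Call a vertex \emph{rich} if it has at least $\delta+2$ good neighbors.
  At most $(\delta+1)n$ ordered pairs of adjacent vertices have a good first
  term and a second term that is not rich.  So by~(\ref{n:good}), some good
  vertex $v$ has at least $0.7d$ rich neighbors.  Let $y_1,\dots,y_m$ be
  $m=\lceil(d+1)/2\rceil$ of them.  For each $i$, fix $\delta$ good
  neighbors of $y_i$ other than $v$, called the \emph{candidates under
  $y_i$}.  For each candidate $a$ under $y_i$, fix $d$ neighbors of $a$, one
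  of which is $y_i$.  They are the \emph{arms} of $a$, and those other than
  $y_i$ are its \emph{outer} arms.  By the girth, $v$, the candidates and
  their arms are distinct (except that the candidates under $y_i$ share the
  arm $y_i$), and they induce a tree of depth~3 rooted at $v$.

  The \emph{exits} of an arm $x$ of $a$ are the neighbors of $x$ in
  $U\sm\{a,v\}$.  Let $1/w_x$ be their number, and set
  $\sigma=2\sqrt\eps$.  If $x\in U$ or $x$ is some $y_i$, then
  $w_x\leq 1/\delta\leq\sigma$.  Otherwise $w_x\leq 2/k_x$.  Since $a$ is
  good, we obtain
  \[
    w_x\leq\sigma\ \text{ for every arm }x,\qquad
    \sum_{x\text{ arm of }a}w_x\leq 5 .
  \]
  For distinct arms $x,x'$, set $f(x,x')=w_xw_{x'}$ if there is a path
  $xuu'x'$ where $u$ is an exit of $x$ and $u'$ is an exit of $x'$, and set
  $f(x,x')=0$ otherwise.  For a candidate $a'$, let $f(x,a')$ be the sum of
  $f(x,x')$ over the outer arms $x'\neq x$ of $a'$.  The path $xuu'x'a'$ has
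  length~4, so at most one term of this sum is non-zero.  Hence
  $f(x,a')\leq w_x\sigma$.

  \begin{claim}\label{n:B}
    There is a set $B$ of $d+1$ candidates, with two under each $y_i$ (but
    only one under $y_m$ if $d$ is even), such that
    $\sum_{a'\in B}f(x,a')\leq 30\sigma$ for every outer arm $x$.
  \end{claim}

  \begin{proofclaim}
    Choose the candidates under each $y_i$ uniformly, independently for
    different $i$.  Fix an outer arm $x$.  If a path $xuu'x'$ contributes to
    $f(x,a')$ and $a'$ is under $y_i$, then $uu'x'a'y_i$ is a path of
    length~4.  So each of the $1/w_x$ exits $u$ of $x$ serves at most one
    candidate under $y_i$.  Hence the sum of $f(x,a')$ over all candidates
    under $y_i$ is at most $\sigma$.

    It follows that $\sum_{a'\in B}f(x,a')$ is a sum of $m$ independent
    variables with values in $[0,2\sigma^2]$, and that its expectation is at
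    most $2m\sigma/\delta\leq 5\sigma$.  By Chernoff's bound, it exceeds
    $30\sigma$ with probability at most $2^{-15/\sigma}=o(d^{-3})$.  There
    are at most $d^3$ outer arms.
  \end{proofclaim}

  Let $W$ consist of $B$ and the arms of its vertices.  Note that
  $v\notin W$.  When two vertices of $B$ are under $y_i$, the path of
  length~2 through $y_i$ represents the edge of $K_{d+1}$ between them.  Let
  $T$ be the set of the other arms in $W$.  It consists of outer arms,
  together with $y_m$ if $d$ is even.  Each vertex of $B$ has exactly $d$
  arms, so we can pair the vertices of $T$ according to the remaining edges
  of $K_{d+1}$.  It is now enough to verify the conditions of
  Lemma~\ref{l:link}.

  For each $x\in T$, set $u_0=x$ and let $u_1$ be a uniformly random exit of
  $x$.  For $1\leq i\leq 4$, choose $u_{i+1}$ uniformly among the neighbors
  of $u_i$ in $U\sm\{u_{i-1}\}$.  There are at least $\delta$ choices, and
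  $u_0\dots u_5$ is a path.  Given $u_1$, the vertex $u_5$ determines this
  path, so $u_5$ is $\delta^4$-spread.  Apply Lemma~\ref{l:hall} with
  $z_0=u_5$ and $s=\delta^4$, and set
  \[
    Q_x=(u_0,\dots,u_4,z_0,\dots,z_{t^*}).
  \]
  We call $u_0\dots u_4$ the \emph{head} of $Q_x$ and $z_0\dots z_{t^*}$ its
  \emph{tail}.  Condition (a) holds by construction.

  \begin{claim}\label{n:clean}
    The head of $Q_x$ is clean with probability $1-O(\sigma)$.
  \end{claim}

  \begin{proofclaim}
    Suppose that it is not clean, and let $t\geq 1$ be least such that $u_t$
    is in $W$ or has a neighbor in $W\sm\{x\}$.  The set $W\cup\{v\}$
    induces a tree of diameter at most~6.  The exit $u_1$ is outside this
    tree, and by the girth it has only one neighbor in it.  So $t\geq 2$.  By
    the minimality of $t$, we have $u_t\notin W$, and $xu_1\dots u_tw$ is a
    path for some $w\in W$.

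    If $t=2$, then this path ends in $B$, or can be extended by one edge to
    end in $B$.  Each vertex of $B$ is joined to $x$ by at most one path of
    length at most~4.  So this case has probability at most
    $(d+1)w_x/\delta=O(\sigma)$.  If $t\in\{3,4\}$, then $u_{t-3}$ and $w$
    determine the three vertices between them.  So this case has probability
    $O(|W|\sigma/\delta^2)=O(\sigma)$.
  \end{proofclaim}

  \begin{claim}\label{n:heads}
    Let $x\in T$.  The sum over $x'\in T\sm\{x\}$ of the probability that
    the heads $u_0\dots u_4$ of $Q_x$ and $u'_0\dots u'_4$ of $Q_{x'}$ are
    clean, and that $\{u_1,\dots,u_4\}$ touches $\{u'_1,\dots,u'_4\}$, is
    $O(\sigma)$.
  \end{claim}

  \begin{proofclaim}
    When this event occurs, choose $t,t'\geq 1$ with $t+t'$ minimum such
    that $u_t$ and $u'_{t'}$ are equal or adjacent.  By minimality, and
    because the heads are clean, $u_0\dots u_tu'_{t'}\dots u'_0$ is a path.
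    There are 16 possible pairs $(t,t')$, and we treat each of them
    separately.

    Suppose that $t+t'\geq 3$.  Fix $0\leq i\leq t$ and $0\leq i'\leq t'$
    with $i+i'=3$, and condition on the heads up to $u_{t-i}$ and
    $u'_{t'-i'}$.  The subpath between these two vertices has length~4, so
    there is at most one possibility for it.  Thus three random steps are
    prescribed.  If $t+t'=3$, they have probability at most
    $w_xw_{x'}/\delta$, and the sum over $x'$ is at most
    $5(d+1)\sigma/\delta=O(\sigma)$.  If $t+t'\geq 4$, then at most one of
    them is the first step of a head.  So they have probability at most
    $\sigma/\delta^2$, and the sum over $x'$ is again $O(\sigma)$.

    Suppose that $t=t'=1$.  The probability is then at most $f(x,x')$.  The
    term $x'=y_m$, if there is one, is at most $\sigma^2$.  The other terms
    add up to $\sum_{a'\in B}f(x,a')$.  This is $O(\sigma)$
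    by~(\ref{n:B}) if $x$ is an outer arm.  If $x=y_m$, it is at most
    $(d+1)w_x\sigma=O(\sigma)$.
  \end{proofclaim}

  It remains to deal with the tails.  In Lemma~\ref{l:hall} we have
  $\lambda=O(d^{0.02})$ and $s=\Omega(d^4)$.  So a tail meets a given set
  $S$ with probability $O(|S|d^{-3.98})$.  The vertices of $B$ are ordinary,
  so
  \[
    |N[W]|=O\big(d^2\cdot d^{1.9}+d\cdot d^{0.8}\Delta\big)=O(d^{3.9}).
  \]
  Hence a tail meets $N[W]$ with probability $o(1)$.  Together
  with~(\ref{n:clean}), this gives condition (b).

  No vertex of $U$ is big, so $|N[\{u_1,\dots,u_4\}]|=O(d^{1.9})$ for every
  head.  Hence the tail of one walk touches the vertices $u_1,\dots,u_4$ of
  another with probability $O(d^{-2.08})$.

  Finally, consider two tails.  Let $\mu$ and $\mu'$ be the distributions of
  a term $z_t$ of the first one and a term $z'_{t'}$ of the second.  Orient
  $F$ with out-degrees at most $d$.  By the Cauchy--Schwarz inequality,
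  \[
    \sum_{u\to u'}\mu(u)\mu'(u')
    \leq\Big(d\sum_u\mu(u)^2\Big)^{1/2}
        \Big(\Delta\sum_{u'}\mu'(u')^2\Big)^{1/2}
    \leq\sqrt{\frac{d\Delta}{s_ts_{t'}}}.
  \]
  So $z_t$ and $z'_{t'}$ are equal or adjacent with probability at most
  $(2\sqrt{d\Delta}+1)/\sqrt{s_ts_{t'}}$.  Summing over $t$ and $t'$, the
  two tails touch with probability
  $O(\sqrt{d\Delta}\,\lambda^2/s)=O(d^{-2.41})$.

  Since $|T|=O(d^2)$, these two estimates and~(\ref{n:heads}) show that the
  sum in condition (c) is $o(1)$.  So Lemma~\ref{l:link} applies.  Together
  with $W$, its paths induce a subdivision of $K_{d+1}$, a contradiction.

  We have proved that every graph as in the statement has a vertex of degree
  at most $d-1$.  The same holds for its induced subgraphs, so it can be
  colored greedily with $d$ colors.
\end{proof}

\end{document}
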